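# An exact Skyrmion limit of the Nambu–Jona-Lasinio soliton

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The hedgehog soliton of the NJL model is studied with the complete Dirac sea, an unconstrained scalar field and $\omega$ exchange. It is proved that, for every constituent mass and cut-off, any nonzero $\omega$ coupling excludes the collapse to zero energy. It is further proved that the model has an exact Skyrmion limit. As the constituent mass grows at fixed $f_\pi$, the lowest energy at each baryon number converges to that of the Skyrme model with quadratic, sextic and pion mass terms. The fields and the baryon density converge along subsequences. Slow variation of the fields is not assumed, and the chiral circle condition and the absence of valence quarks are derived.

## *Introduction*

For many colors, baryons are expected to be solitons of a meson theory [1]. The Nambu–Jona-Lasinio (NJL) model realizes this idea in terms of quarks, and its solitons on the chiral circle are well known [2]. When the scalar field is released they collapse: the baryon charge shrinks to a point and the energy tends to zero [3]. Additional constraints or nonlocal interactions avoid this [4]. Ruiz Arriola et al. [5] and Zückert, Alkofer, Reinhardt and Weigel [6] found numerically that the $\omega$ meson does so too. The latter authors also observed that the valence level joins the Dirac sea, and that the soliton is close to a Skyrmion when the vector mesons have eight times their physical mass.

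To our knowledge neither the absence of collapse nor the approach to a Skyrmion has been proved; see the reviews [7]. A finite basis cannot resolve arbitrarily narrow fields. The large-size limit [8] and the expansions of the induced charge, from Goldstone and Wilczek [9] to recent work [10], treat a prescribed smooth background. The rigorous spectral results of ref. [11] also concern a prescribed field. The gradient expansion cannot supply a lower bound, since at fourth order it is itself unbounded below [7,12].

This paper establishes both properties for the $\sigma$–$\pi$–$\omega$ system. Theorem 1 bounds the energy away from zero at arbitrary parameters. Theorem 2 identifies a limit in which the NJL variational problem becomes exactly a Skyrme problem. Both rest on a Goldstone–Wilczek formula whose error is controlled by the energy alone. The general plan, a priori bounds from convexity followed by matching upper and lower bounds, follows the derivation of Ginzburg–Landau theory in ref. [13].

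The setting differs from ref. [6] in three ways. The $\rho$ and $a_1$ fields are set to zero, as if infinitely heavy. The $\omega$ field couples linearly to the unregularized baryon density, which avoids the ambiguity of its nonperturbative continuation [14]. Finally, the constituent mass is sent to infinity together with the $\omega$ mass.

## *The model and its energy functional*

Let $\beta_0=\beta$ and $\beta_a=i\beta\gamma_5\tau_a$, with $\gamma_5=-i\alpha_1\alpha_2\alpha_3$. The seven $8\times8$ matrices $\alpha_i,\beta_A$ anticommute and square to one. A product of an odd number of them is therefore traceless unless all seven occur. We call this the *trace rule*. Moreover,

$$\operatorname{tr}(\beta_0\,\alpha_i\beta_a\,\alpha_k\beta_b\,\alpha_l\beta_c)=-8i\,\epsilon_{ikl}\epsilon_{abc}.\tag{1}$$

The meson field is a hedgehog $\Phi=(\operatorname{Re}z(r),\hat x\operatorname{Im}z(r))$, with chiral radius $\phi=|z|$ and vacuum value $v=(1,0,0,0)$. We take $\Phi-v$ to be a Schwartz function, but impose no bound on its amplitude or derivatives. For constituent mass $m$,

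$$h=\alpha\cdot p+m\beta_A\Phi_A,\qquad h^2=p^2+m^2+V,\qquad V=m^2(\phi^2-1)-im\alpha_i\beta_A\partial_i\Phi_A.\tag{2}$$

We write $\|\cdot\|$ for the $L^2$ norm of a function and $\|\cdot\|_q$ for the Schatten norm of an operator.

The unregularized baryon density of the sea is the diagonal of

$$-\tfrac12\operatorname{tr}\operatorname{sgn}h=-\frac1{2\pi}\int d\nu\,\operatorname{tr}\frac h{h^2+\nu^2}.\tag{3}$$

This operator is of trace class. Indeed, with $G=(p^2+m^2+\nu^2)^{-1}$, the terms $hG(-VG)^k$ with $k\le2$ drop out by the trace rule, and the remainder has trace norm $O((1+|\nu|)^{-4})$.

A *configuration* consists of $\Phi$ and finitely many levels $\psi$ occupied by particles or holes. Each adds $\pm|\psi|^2$ to the density. The total density is denoted by $b$, and $B=\int b$ is the baryon number. The proper time energy is [6,7]

$$E=N_c\sum_{\rm occ}|\epsilon|+\frac{N_c}{4\sqrt\pi}\int_{1/\Lambda^2}^\infty\frac{ds}{s^{3/2}}\operatorname{Tr}\big(e^{-sh^2}-e^{-s(p^2+m^2)}\big)+\frac1{2g_1}\int\big[m^2(\phi^2-1)-2m_0m(\Phi_0-1)\big]+E_\omega,\tag{4}$$

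with $m_0\ge0$. For the $\omega$ contribution we take

$$E_\omega=\sup_\omega\int\Big[N_c\,\omega b-\frac{N_c^2}{2e_6^2}\Big(\omega^2+\frac{|\nabla\omega|^2}{m_\omega^2}\Big)\Big]=\frac{e_6^2}2\|b_\omega\|^2,\qquad b_\omega=\Big(1-\frac\Delta{m_\omega^2}\Big)^{-1/2}b.\tag{5}$$

The contact interaction $m_\omega=\infty$ is allowed.

Put $\kappa=m^2/\Lambda^2$. The gap equation and the pion parameters are

$$m-m_0=\frac{g_1N_cm^3}{2\pi^2}\Gamma(-1,\kappa),\qquad f_\pi^2=\frac{N_cm^2}{4\pi^2}\Gamma(0,\kappa),\qquad m_\pi^2f_\pi^2=\frac{m_0m}{g_1}.$$

The gap equation cancels the part of the trace in (4) that is linear in $V$. This leaves

$$E=N_c\sum_{\rm occ}|\epsilon|+E_{\rm sea}+\frac{m_\pi^2f_\pi^2}2\|\Phi-v\|^2+E_\omega,\qquad E_{\rm sea}=\frac{N_c}{4\sqrt\pi}\int_{1/\Lambda^2}^\infty\frac{ds}{s^{3/2}}e^{-sm^2}D_s,\tag{6}$$

where, by Duhamel's formula applied twice,

$$D_s=\operatorname{Tr}\big[e^{-s(p^2+V)}-e^{-sp^2}+sVe^{-sp^2}\big]=s^2\int_0^1dt\,(1-t)\big\|e^{-ts(p^2+V)/2}Ve^{-(1-t)sp^2/2}\big\|_2^2.\tag{7}$$

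Every term in (6) is thus nonnegative.

## *Consequences of a bound on the sea energy*

In this section and the next we set $m=1$, and $C,c$ are absolute constants. Fix $s\ge1$ and define $\eta^2=s^{1/2}D_s$.

*The spectrum.* Suppose $h\psi=\epsilon\psi$ with $|\epsilon|\le\frac12$, and let $\lambda=1-\epsilon^2$. Then $V\psi=-(p^2+\lambda)\psi$. Keeping only this state in (7) gives

$$D_s\ge\big\langle\psi\big|e^{s\lambda}-e^{-sp^2}(1+sp^2+s\lambda)\big|\psi\big\rangle\ge e^{3s/4}-1-\tfrac34s.\tag{8}$$

The essential spectrum is $|\epsilon|\ge1$. Hence $|h|\ge\frac12$ whenever $D_s$ is smaller than the right side of (8).

*The fields.* Assume $|h|\ge\frac12$. The function $\int_0^1(1-t)e^{-ta}dt$ decreases in $a$ and is at least $1/(2+a)$ for $a\ge0$. Therefore (7) implies

$$D_s\ge s^2\big\|(2+sh^2)^{-1/2}Ve^{-sp^2/2}\big\|_2^2\ge\frac s9\big\|h^{-1}Ve^{-sp^2/2}\big\|_2^2.$$

Pair the last operator with $hWe^{-sp^2/2}$, where $W(x)$ is a matrix function. The Schwarz inequality gives

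$$\Big|\int\operatorname{tr}W^\dagger V\Big|\le C\eta\big(\|W\|_{H^1}+\|\phi W\|\big).\tag{9}$$

First let $W$ be a scalar radial bump with values in $[0,1]$, equal to one on $[r,r+1]$ and supported in $[r-1,r+2]$. Then $X=\int W\phi^2$ obeys $X-Cr^2\le C\eta(r+X^{1/2})$. Consequently

$$\int_r^{r+1}\phi^2\,dr'\le C\qquad(r\ge2+\eta).\tag{10}$$

Sobolev's inequality along rays now yields $\|\phi W\|\le C\|W\|_{H^1}$ for every $W$ supported in $|x|\ge2+\eta$. The matrices $1$ and $\alpha_i\beta_A$ are trace orthogonal. By (9), both $\nabla\Phi$ and $\phi^2-1$ therefore have $H^{-1}$ norm at most $C\eta$ in that region.

Fix a smooth radial $j\ge0$ with unit integral and support in the unit ball. Write $\Phi_*=j*\Phi$ and $b_*=j*b$. We have $\Phi-\Phi_*=N_i*\partial_i\Phi$, where $N=\nabla\Delta^{-1}(\delta^{(3)}-j)$. By Newton's theorem $N$ is supported in the unit ball, and $|\hat N(k)|\le C/(1+|k|)$. Convolution with $j$ or $N$ thus maps $L^2$ into $H^1$. By duality, $\nabla\Phi_*$, $\Phi-\Phi_*$ and $j*\phi^2-1$ have $L^2$ norm at most $C\eta$ on $|x|>3+\eta$.

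On $|x|>4+\eta$ consider the variance

$$j*\phi^2-|\Phi_*|^2=\int j(x-y)\,|\Phi(y)-\Phi_*(x)|^2\,d^3y.$$

It is bounded by (10), and its integral is at most $C\eta^2$ by the estimates just obtained. Its $L^2$ norm is therefore at most $C\eta$. Altogether,

$$\int_{|x|>4+\eta}g\le C\eta^2,\qquad g=|\nabla\Phi_*|^2+|\Phi-\Phi_*|^2+(|\Phi_*|-1)^2.\tag{11}$$

## *The baryon charge of the polarized sea*

Let $F(\Theta)=(\Theta-\sin\Theta\cos\Theta)/\pi$.

**Proposition.** *There is an absolute constant $R_0$ with the following property. Suppose that $|h|\ge\frac12$, that no level is occupied, and that $R\ge R_0$ and $1+\eta^2\le R^{1.1}$. Then $|\Phi_*|\ge\frac12$ for $|x|\ge R$. Write $n=\Phi_*/|\Phi_*|=(\cos\vartheta,\hat x\sin\vartheta)$ with $\vartheta(\infty)=0$. For all $r\ge R$,*

$$\Big|\int_{|x|>r}b_*+F(\vartheta(r))\Big|\le C\big(R^{3/2}\|b_*\|+R^{-1/10}\big).\tag{12}$$

*Step 1: local smallness.* The functions $g$ and $b_*$ are radial. For $r\ge R$ define $L=r^{1/100}$ and $\bar g(r)=\int_{|r'-r|<5L}g\,dr'$. From (11),

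$$\bar g\le CR^{1.1}r^{-2},\qquad\int_{|x|>R}\frac{\bar g}L\,d^3x\le CR^{1.1}.\tag{13}$$

The one-dimensional Sobolev inequality gives $(|\Phi_*|-1)^2\le C\bar g$, so $|\Phi_*|\ge\frac12$. Applied to the angular part of $\nabla\Phi_*$, it gives $\sin^2\vartheta/r^2\le C\bar g$. The function $w(r')=|z(r')-e^{i\vartheta(r)}|$ satisfies $\int_{|r'-r|<4L}w^2dr'\le CL^2\bar g$.

Fix $x_0=(0,0,r)$ and let $\mathcal B_a$ be the ball of radius $a$ about $x_0$. Choose a cut-off $\chi$ equal to one on $\mathcal B_{3L}$ and supported in $\mathcal B_{4L}$. Set

$$u=\chi\,(\Phi-n(x_0)),\qquad[u]^2=\int\sup_{|x|=r'}|u(x)|^2\,dr'.$$

Since $|u|\le w+CL|\sin\vartheta(r)|/r$,

$$[u]\le C\varepsilon,\qquad\varepsilon=L^{3/2}\bar g^{1/2},\qquad L^2\varepsilon\le Cr^{-0.4}.\tag{14}$$

*Step 2: trace estimates.* We use two standard inequalities [15, Theorems 4.1 and 4.5]. For $q\ge2$ one has $\|f_1(x)f_2(p)\|_q\le C\|f_1\|_{L^q}\|f_2\|_{L^q}$. For $1\le q\le2$ the same holds with each $L^q$ norm replaced by the $\ell^q$ sum of the $L^2$ norms on unit cubes. We claim that $\delta=\beta_Au_A$ satisfies, with $\langle p\rangle^2=1+p^2$,

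$$\|\delta\langle p\rangle^{-t}\|_q\le CL^2[u]\quad\text{for}\quad(q,t)=(\tfrac53,1.9),\ (2,1.6),\ (5,0.95),\ (\infty,0.6).\tag{15}$$

The first two cases follow from $\|u\|\le CL[u]$ and Hölder's inequality over $O(L^3)$ cubes.

For the other two, use the coordinates $y=(x_1,x_2,|x|)$. They are uniformly bi-Lipschitz on $\mathcal B_{5L}$. Cutting off to this ball and changing coordinates is therefore bounded on $H^t$ for $0\le t\le1$. It suffices to estimate the tensor product

$$\bar u(y_3)\langle p_3\rangle^{-0.52}\otimes1_{|y_\perp|<4L}\langle p_\perp\rangle^{0.52-t},\qquad\bar u(r')=\sup_{|x|=r'}|u|.$$

The first factor has Hilbert–Schmidt norm at most $C[u]$. The second is bounded for $t=0.6$, and has Schatten 5-norm at most $CL^{2/5}$ for $t=0.95$. This proves (15).

*Step 3: localization.* Let $h_0=\alpha\cdot p+\beta_An_A(x_0)$ and $h'=h_0+\delta$. Denote the resolvents of $h,h_0,h'$ at $i\nu$ by $S,S_0,S'$. Put $\mu=(1+\nu^2)^{1/2}$ and $f=j(\cdot-x_0)$. By (14) and (15), $\|\delta S_0\|_\infty\le\frac12$, and $S'=S_0(1+\delta S_0)^{-1}$.

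Take cut-offs $\theta_1,\dots,\theta_{404}$ supported in $\mathcal B_{3L}$ with gradients $O(1/L)$. Let $\theta_1=1$ on $\operatorname{supp}f$ and $\theta_{i+1}=1$ on $\operatorname{supp}\theta_i$, and set $a_i=i\alpha\cdot\nabla\theta_i$. Since $h=h'$ on $\mathcal B_{3L}$,

$$S\theta_i-\theta_iS'=Sa_iS',\qquad S'\theta_i-\theta_iS'=S'a_iS'.$$

Iteration gives

$$\sqrt f\,(S-S')\sqrt f=\sqrt f\,S\,a_{404}S'\cdots a_1S'\sqrt f.$$

Here $\|S\|_\infty\le2/\mu$, $\|a_iS'\|_4\le C$ and $\|a_iS'\|_\infty\le C/(L\mu)$. Replacing $h$ by $h'$ thus changes $b_*(x_0)$ by at most $CL^{-400}=Cr^{-4}$. The field outside the ball has entered only through the gap.

*Step 4: expansion.* Write

$$S'=\sum_{k=0}^4S_0(-\delta S_0)^k-S'(\delta S_0)^5,\qquad S_0=(h_0+i\nu)G.$$

Only the part even in $\nu$ enters (3). For $k\le2$ its matrix trace vanishes by the trace rule. By (15), the remainder has trace norm at most $C(L^2[u])^5\mu^{-5/4}$.

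For $k=3,4$, let $I_k=\operatorname{Tr}fS_0(\delta S_0)^k$. Consider $\operatorname{Tr}f\,\partial_\nu(\delta S_0)^k$, with $\partial_\nu S_0=iS_0^2$. In each of its $k$ terms, commute $f$ until it stands between the two adjacent resolvents. Since $[f,S_0]=S_0[h_0,f]S_0$, the result is $ikI_k$ plus traces of products of $k$ blocks $\delta Y$.

Each $Y$ contains $l\ge1$ resolvents and possibly a factor $\alpha\cdot\nabla f$. Hence $\|\langle p\rangle^tY\|_\infty\le C\mu^{t-l}$ for $0\le t\le l$. The numbers $l$ add up to $k+2$, so up to order there are two patterns:

- for $(2,2,1,\dots)$ use (15) with $q=2,2,\infty,\dots$;
- for $(3,1,1,\dots)$ use (15) with $q=\frac53,5,5,\infty,\dots$.

In both cases Hölder's inequality gives the integrable bound $C(L^2[u])^k\mu^{-1.2}$.

The total derivative does not contribute. For $k=4$ this is because $\|\delta S_0\|_4\to0$ as $|\nu|\to\infty$. For $k=3$ the part of $(\delta S_0)^3$ odd in $\nu$ has zero matrix trace, again by the trace rule. Calling the cubic term $T$, we obtain

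$$|b_*(x_0)-T|\le C(L^8\varepsilon^4+r^{-4}),\qquad|T|\le CL^6[u]^3.\tag{16}$$

*Step 5: the cubic term.* Complete $n(x_0)$ to an oriented frame by $n_1=(0,1,0,0)$, $n_2=(0,0,1,0)$ and $n_3=(-\sin\vartheta,0,0,\cos\vartheta)$. From now on $u_a=n_a\cdot u$.

We compute $T$ by expanding (3) for $h'$ in powers of $h'^2-h_0^2$. At third order in $u$, only the term with three gradients survives the trace rule. The $\nu$ integral produces the positive kernel $\mathcal G$ of $(1-\Delta)^{-1}$ on $\mathbb R^4$. By (1),

$$T=8\,\epsilon_{ikl}\epsilon_{abc}\int d^3x\,f(x)\int d^4y_1d^4y_2d^4y_3\;\mathcal G(x-y_1)\,\partial_iu_a(y_1)\,\mathcal G(y_1-y_2)\,\partial_ku_b(y_2)\,\mathcal G(y_2-y_3)\,\partial_lu_c(y_3)\,\mathcal G(y_3-x).\tag{17}$$

This is trilinear in $u_1,u_2,u_3$. Rescaling them separately in (16) gives $|T(u_1,u_2,u_3)|\le CL^6[u_1][u_2][u_3]$ for all smooth functions supported in $\mathcal B_{4L}$.

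For $a=1,2$ we have $u_a=\chi x_a\operatorname{Im}z(|x|)/|x|$. Step 1 then shows

$$\Big[u_a-\frac{\sin\vartheta(r)}r\,\chi x_a\Big]\le\frac{CL\varepsilon}r.$$

Hence $T=r^{-2}\sin^2\vartheta\;T(\chi x_1,\chi x_2,u_3)+O(L^7\varepsilon^3/r)$.

Next replace $\partial_i(\chi x_a)$ by $\delta_{ia}$. The difference is bounded and vanishes on $\mathcal B_{3L}$. After the derivative on $u_3$ is moved to the adjacent propagators, the error is $O(e^{-cL})$. This follows from

$$\big(e^{|y|/2}|\nabla\mathcal G|\big)*\big(e^{|y|/2}\mathcal G\big)^{*3}\in L^\infty(\mathbb R^4),\tag{18}$$

which is Young's inequality with exponents $5/4$ and $15/11$.

What remains of $T(\chi x_1,\chi x_2,u_3)$ is $(2\pi^2)^{-1}(\partial_3K*u_3)(x_0)$, where

$$K=32\pi^2\;j*\sum_{a=1}^3\int dy_4\;\mathcal G^{*a}\,\mathcal G^{*(4-a)}.$$

This kernel is smooth and radial, and it decays exponentially with its derivatives. It has unit integral because $\mathcal G^{*4}(0)=1/(96\pi^2)$.

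Let $\theta$ be a radial cut-off that vanishes for $|x|<R/3$ and equals one for $|x|>R/2$. Let $z_K$ be the profile of the hedgehog $K*(\theta\Phi)$. By (10), replacing $u_3$ with $n_3\cdot\theta\Phi$ costs another $O(e^{-cL})$. Collecting errors,

$$|b_*-A|\le C\big(L^{14}\bar g^2+L^{14}\bar g\,r^{-2}+r^{-4}\big),\qquad A=\frac{\sin^2\vartheta}{2\pi^2r^2}\operatorname{Im}\big(e^{-i\vartheta}z_K'\big).\tag{19}$$

*Step 6: integration.* Put $\zeta=z_K-e^{i\vartheta}$. Decompose $\theta\Phi=\theta\Phi_*+\theta(\Phi-\Phi_*)$ and use (11). Terms containing $\nabla\theta$ are exponentially small on $|x|>R$. It follows that $\zeta$, $z_K'$ and $\vartheta'$ have norm at most $CR^{0.55}$ in $L^2(|x|>R)$. In $L^2((R,\infty),dr)$ their norms are at most $CR^{-0.45}$, and so is $\sup|\zeta|$. An integration by parts now gives

$$\int_{|x|>r}A=-F(\vartheta(r))+O(R^{-0.45}).$$

On the set where $\bar g\le R^{-3/2}$, (13) gives

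$$L^{15}\bar g\le Cr^{0.15}(R^{-3/2})^{0.9}(R^{1.1}r^{-2})^{0.1}\le CR^{-1.24}.$$

The error in (19) therefore integrates to at most $CR^{-0.14}$ over this set.

By (13), the complementary set lies in $|x|\le CR^{1.3}$ and has volume at most $CR^{2.62}$. There the Schwarz inequality gives $\int|A|\le CR^{-2+1.31+0.55}=CR^{-0.14}$ and $\int|b_*|\le CR^{3/2}\|b_*\|$. This proves (12). ∎

## *The isoscalar fields and the absence of collapse*

**Theorem 1.** *There are an absolute constant $c>0$ and a constant $c(\kappa)>0$, depending only on $\kappa$, such that every configuration with $|B|\ge1$ satisfies*

$$E\ge\min\Big\{c(\kappa)N_cm,\ \frac{c\,e_6^2m^3}{1+m^2/m_\omega^2}\Big\}.\tag{20}$$

*Proof.* Set $m=1$ and suppose $E<c(\kappa)N_c$, with $c(\kappa)<\frac12$ small. By (6), some $s\in[1+\kappa,2+\kappa]$ has $\eta^2\le\frac14$. Then (8) forces $|h|\ge\frac12$. An occupied level would cost at least $N_c/2$, so there is none.

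From (11), $|\vartheta(R)|\le CR^{-1/2}$. Apply (12) outside the radius $R$ and the Schwarz inequality inside it:

$$1\le|B|\le C\big(R^{3/2}\|b_*\|+R^{-1/10}\big).$$

Fixing $R$ large gives $\|b_*\|\ge c$. On the other hand, the decay of $\hat j$ implies

$$\|b_*\|^2\le C(1+m^2/m_\omega^2)\,\|b_\omega\|^2.\tag{21}$$

Eq. (5) now gives (20). ∎

The bound holds however narrow or high the scalar field is. It does not involve $m_\pi$, so it also covers the chiral limit.

## *Convergence to the Skyrme model*

Now let $m\to\infty$ with $N_c$, $f_\pi$, $m_\pi>0$, $e_6>0$ and $m_\omega/m\in(0,\infty]$ fixed. This scaling of $m_\omega$ is the one implied by $e_6=N_cg_V/(2m_\omega)$ and $g_V^2=8\pi^2/\Gamma(0,\kappa)$ [6]. We use units with $f_\pi=1$. Constants may now depend on the fixed parameters and on the energy bound. The formula for $f_\pi$ gives $e^\kappa\ge cm^2/\kappa$ and $\kappa\sim2\log m$.

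Consider continuous profiles in $H^1_{\rm loc}(0,\infty)$ with $\Theta(0)=-B\pi$ and $\Theta(\infty)=0$. Put $U=(\cos\Theta,\hat x\sin\Theta)$ and $B^0=\Theta'\sin^2\Theta/(2\pi^2r^2)$, and define

$$M[\Theta]=\int d^3x\Big[\frac{f_\pi^2}2\Big(\Theta'^2+\frac{2\sin^2\Theta}{r^2}\Big)+\frac{e_6^2}{8\pi^4}\frac{\Theta'^2\sin^4\Theta}{r^4}+m_\pi^2f_\pi^2(1-\cos\Theta)\Big].\tag{22}$$

This is the Skyrme model stabilized by the sextic term [16]. Let $M_B$ be the infimum of (22), and let $E_B(m)$ be the infimum of (4) at baryon number $B$.

**Theorem 2.** *For every integer $B$,*

$$\lim_{m\to\infty}E_B(m)=M_B.$$

*Moreover, any sequence of configurations with $m\to\infty$, baryon number $B$ and bounded energy has the following properties.*

*(a) For large $m$, $|h|\ge m/2$ and no level is occupied.*

*(b) With $r_c=C(\log m/m)^{1/2}$,*

$$\int_{|x|>r_c}(\phi-1)^2\le C\,\frac{\log m}{m^2}.\tag{23}$$

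*(c) Along a subsequence, $\Phi-v\rightharpoonup U-v$ and $b_\omega\rightharpoonup B^0$ weakly in $L^2(\mathbb R^3)$, for a profile $\Theta$ as above with $M[\Theta]\le\liminf E$.*

*(d) If $E-E_B(m)\to0$, then $\Theta$ minimizes (22) and both limits in (c) are strong.*

Two formulas are used in the proof. First, (6) can be written as

$$E_{\rm sea}=\frac{f_\pi^2}2\int d_s\,dP(s),\qquad d_s=\frac{(4\pi s)^{3/2}}{4m^2s^2}D_s,\qquad dP=\frac{e^{-sm^2}ds}{s\,\Gamma(0,\kappa)},\tag{24}$$

where $P$ is a probability measure on $s\ge\kappa/m^2$. Second, for a smooth bounded matrix potential $W$ the Dyson series reads

$$(4\pi s)^{3/2}e^{-s(p^2+W)}(x,x)=\sum_{k\ge0}(-s)^k\int_{0<t_1<\dots<t_k<1}d^kt\;\mathbb E\prod_{i=1}^kW(x+\sqrt{2s}\,\xi_{t_i}),\tag{25}$$

with $\xi$ a standard Brownian bridge.

*The gap and the chiral circle.* The $P$-measure of $[\kappa/m^2,2\kappa/m^2]$ tends to one. We can therefore choose $s$ in this interval with

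$$\tfrac12f_\pi^2d_s\le(1+o(1))E_{\rm sea}.$$

Then $D_s\le Cm\sqrt\kappa$, and $\eta^2=ms^{1/2}D_s\le Cm\kappa$. A level with $|\epsilon|\le m/2$ would require $D_s\ge c(m^2/\kappa)^{3/4}$ by (8), which is impossible for large $m$. An occupied level would then cost at least $N_cm/2$. This proves (a), and (b) follows from (11).

The Proposition applies with $R=m^{0.95}$, which corresponds to the radius $r_m=m^{-0.05}$. Eq. (11) also gives

$$\int_{|x|>r_m}\big(|\nabla n|^2+m^2|\Phi-n|^2\big)\le C\kappa.\tag{26}$$

*Compactness.* Pass to a subsequence along which $b_\omega$ converges weakly, to $b_\infty$ say. The Fourier multiplier taking $b_\omega$ to $b_*$ is uniformly bounded and tends to one pointwise. Hence $b_*\rightharpoonup b_\infty$ too.

The functions $r\mapsto\int_{|x|<r}b_*$ are equicontinuous on bounded intervals. They converge locally uniformly to $Q(r)=\int_{|x|<r}b_\infty$. The right side of (12) is $O(m^{-0.075})$, and $F$ is a homeomorphism of the real line. Therefore

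$$\vartheta\to\Theta:=F^{-1}(Q-B)\quad\text{locally uniformly on }(0,\infty).\tag{27}$$

In particular, $\Theta$ is continuous and $\Theta(0)=-B\pi$. The mass term bounds $\|\Phi-v\|$, so (26) and (27) give $\Phi-v\rightharpoonup U-v$.

*The gradient term.* Eq. (26) loses a factor $\kappa$. We recover the sharp constant by convexity.

Let $\ell=m^{-1/100}$, let $j_\ell$ be the mollifier $j$ rescaled to radius $\ell$, and set

$$\Phi_\ell=j_\ell*\Phi,\qquad\Omega=\{2\ell<|x|<1/(2\ell)\},\qquad J=j_\ell*(1_\Omega\nabla\Phi_\ell),\qquad W=-im\alpha_i\beta_AJ_{iA}.$$

The bound on $\|\Phi-v\|$ gives $\|J\|_{C^2}\le CH$ with $H=\ell^{-5}$. Note that $smH\to0$ and $s^{1/2}m\ge1$. From (25),

$$(4\pi s)^{3/2}\big(e^{-sp^2}-e^{-s(p^2+W)}\big)(x,x)=sW+Z,\qquad|Z|+|\nabla Z|\le C(smH)^2e^{-c\operatorname{dist}(x,\operatorname{supp}J)^2/s}.$$

The same series gives $d_s[W]=\|J\|^2+O(smH^3\ell^{-3})$, where $d_s[W]$ denotes $d_s$ with $V$ replaced by $W$.

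The trace of an exponential is convex in the potential (the Peierls–Bogoliubov inequality). Thus $d_s$ lies above its tangent at $W$:

$$d_s\ge d_s[W]+\frac1{4m^2s}\int\operatorname{tr}\,(V-W)(sW+Z).$$

The term with $sW$ equals $2\int(\nabla\Phi\cdot J-|J|^2)$.

In the term with $Z$, integrate the gradient part of $V$ by parts. That part and the part $WZ$ contribute $O(smH^3\ell^{-3})$. By (23), the part $m^2(\phi^2-1)$ contributes $O(\kappa^{3/2}H^2\ell^{-3}/m)$ from $|x|>r_c$. Its contribution from $|x|<r_c$ is exponentially small, since $r_c\ll\ell$ and $s\ll\ell^2$ by powers of $m$. All these errors vanish as $m\to\infty$.

Since $\|J\|^2\le\int_\Omega|\nabla\Phi_\ell|^2=\int\nabla\Phi\cdot J$, we obtain

$$d_s\ge\int_\Omega|\nabla\Phi_\ell|^2-o(1).\tag{28}$$

As $\Phi_\ell-v\rightharpoonup U-v$, it follows that $\liminf E_{\rm sea}\ge\frac12f_\pi^2\|\nabla U\|^2$. In particular $\Theta\in H^1_{\rm loc}(0,\infty)$. Differentiating $F(\Theta)=Q-B$ identifies $b_\infty=B^0$.

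*No charge escapes to infinity.* For $r,r'\ge1$, (26) gives $|\vartheta(r)-\vartheta(r')|\le C\sqrt\kappa\,|1/r-1/r'|^{1/2}$. Hence $\vartheta(1/(2\ell))\to0$. It also gives

$$\sup_{r\ge1}|\Phi_\ell-n|\le C\sqrt\kappa\,\big(\ell^{1/2}+\ell^{-3/2}m^{-1}\big)\to0.$$

The chiral angle of $\Phi_\ell$ is thus uniformly close to $\vartheta$ for $r\ge1$. Applying the Schwarz inequality and (28) to that angle yields $|\Theta(r)|\le Cr^{-1/2}$. So $\Theta(\infty)=0$. The last two terms of (6) are weakly lower semicontinuous, and (c) follows.

*The upper bound.* It suffices to treat smooth profiles that are constant near $0$ and $\infty$. To see this, compose a profile of finite energy with a piecewise linear map. Take the map equal to $k\pi$ within distance $a$ of $k\pi$, of slope two between distances $a$ and $2a$, and equal to the identity elsewhere. As $a\to0$ the energy converges by dominated convergence. The composed profile varies only on a compact subinterval of $(0,\infty)$ and can then be mollified.

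For such a profile take $\Phi=U$, with no occupied level. Now $\|V\|_\infty\le Cm$, so $h$ is invertible for large $m$. In the trace of (25), estimate two factors by the Schwarz inequality and the others by their supremum. This gives $d_s\le e^{Csm}\|\nabla U\|^2$. Also

$$\int e^{Csm}dP=\frac{\Gamma(0,\kappa(1-C/m))}{\Gamma(0,\kappa)}\to1.$$

Next expand (3) in powers of $V$. By (18) and scaling, the term of order $k\ge3$ contributes at most

$$C^km^{3-k}\,e^{-m\operatorname{dist}(x,\operatorname{supp}\nabla U)/2}$$

to $b(x)$. The cubic term is the average in (17), taken over distances of order $1/m$. It converges uniformly to $\det(U,\partial_1U,\partial_2U,\partial_3U)/(2\pi^2)=B^0$. Thus $b\to B^0$ in $L^1$ and $L^2$, and $\limsup E\le M[\Theta]$.

It remains to check that $\int b$ equals $B$ exactly. Let $S_0$ now be the vacuum resolvent, and set $X=m\beta_A(U-v)_AS_0$. Expand $S$ to third order, with remainder $SX^4$. The orders below three vanish as before. The cubic term integrates to zero, because three momenta with zero sum have zero determinant.

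The regularized determinant $\det_4(1+X)$ [15, Chapter 9] is nonzero for real $\nu$ and tends to one as $\nu\to\pm\infty$. It satisfies $\partial_\nu\log\det_4(1+X)=-i\operatorname{Tr}SX^4$. Hence

$$\int b=-\frac1{2\pi}\int d\nu\,\operatorname{Tr}SX^4$$

is its winding number, an integer. Since $\int b\to B$, it equals $B$ for large $m$.

We conclude that $\limsup E_B(m)\le M_B$. Together with (c), this gives $E_B(m)\to M_B$. Under the hypothesis of (d), each term of (6) must converge to its lower bound. Then $M[\Theta]=M_B$, and weak convergence together with convergence of the norms gives strong convergence. ∎

The four-derivative coefficients in the Skyrme Lagrangian of ref. [6] are $O(m^{-2})$ in this limit, so (22) is also the formal limit of that Lagrangian. At finite $m$ its negative $\Theta'^4$ term makes the energy unbounded below. Theorems 1 and 2 show that the functional (4) has no such instability.

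## *Conclusions*

For the hedgehog NJL model with $\sigma$, $\pi$ and $\omega$ fields, two numerical observations have been turned into theorems. An $\omega$ coupling of any positive strength to the unregularized baryon density keeps the baryon energy away from zero. For heavy constituent quarks at fixed $f_\pi$, the lowest energy at each baryon number converges to that of the sextic Skyrme model. In this limit bounded energy alone puts the baryon number into the Dirac sea and drives the scalar field to the chiral circle.

The results cover all nearly minimizing configurations, and hence any exact minimizer in the class considered. We have not proved that the infimum is attained at finite $m$, and the constants are too crude for estimates at $m\approx400$ MeV. Dynamical $\rho$ and $a_1$ fields, the nonperturbative $\omega$ prescription of ref. [6], and fields without hedgehog symmetry remain outside the proof.
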